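# Quillen's Theorem B for strict ∞-categories from the classical Theorem B

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ara proved that, under the hypothesis of Quillen's Theorem B, the comma construction for strict ∞-categories is a homotopy pullback. We give a short proof. We apply the classical Theorem B to categories of orientals, allowing all ∞-functors between orientals as morphisms. We check its hypothesis using a commutative square in an ordinary category. The proof does not use the sesquifunctoriality of the comma construction, strong deformation retracts, or Rezk's theory of sharp maps.

## 1. Introduction

All ∞-categories and ∞-functors are strict. Let $N$ be the Street nerve, and write $|X|$ for the realization of $NX$. An ∞-functor is a *weak equivalence* (a Thomason equivalence) if its nerve is one. A square is *homotopy cartesian* if its nerve is.

Given $A\xrightarrow{u}C\xleftarrow{v}B$, let $u\downarrow v$ be the comma ∞-category, with projections $p$ to $A$ and $q$ to $B$. Its definition is recalled in §2. Following Ara, call $v$ *colocally homotopically constant* if every 1-cell $f:c\to c'$ of $C$ induces a weak equivalence $f^*:c'\downarrow v\to c\downarrow v$.

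**Theorem (Ara).** *Let $v:B\to C$ be colocally homotopically constant, and let $u:A\to C$ be any ∞-functor. Then the canonical map*

$$\gamma_{u,v}:\ |u\downarrow v|\longrightarrow H(u,v):=|A|\times_{|C|}|C|^{[0,1]}\times_{|C|}|B|$$

*to the homotopy pullback is a weak equivalence. Moreover, both of the following pullback squares are homotopy cartesian:*

$$
\mathrm{(I)}\quad
\begin{array}{ccc}
u\downarrow v&\xrightarrow{\ p\ }&A\\
\big\downarrow&&\big\downarrow{\scriptstyle u}\\
1_C\downarrow v&\xrightarrow{\ p\ }&C
\end{array}
\qquad\qquad
\mathrm{(II)}\quad
\begin{array}{ccc}
u\downarrow v&\xrightarrow{\ q\ }&B\\
\big\downarrow&&\big\downarrow{\scriptstyle v}\\
u\downarrow 1_C&\xrightarrow{\ q\ }&C .
\end{array}
$$

The assertions about (I) and (II) are Proposition 3.9 and Theorem 3.10 of [A]. The assertion about $\gamma_{u,v}$, which is defined in §5, is Corollary 3.12 there, in the precise form stated without proof in Remark 3.13. Taking $A$ to be a point gives Theorem B: the slice $c\downarrow v$ is the homotopy fibre of $v$ at $c$.

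### Previous work

For ordinary categories, Theorem B is due to Quillen [Q]. The pullback version is due to Barwick and Kan [BK], and also follows from Cisinski [Ci, 6.4.15]. Cegarra and his coauthors treated 2-categories and bicategories [Ce, CHR].

For strict ∞-categories, the only proof I know is Ara's. It has three main ingredients.

1. **Sesquifunctoriality of the comma construction** [AM2, Appendix B]. This rests on slices of Gray ∞-categories, and its authors describe the proof as somewhat technical and laborious. It enters through [A, 2.13 and 2.15]. Ara and Guetta [AG] have since extended it to a Gray ∞-functoriality.
2. **Rezk's criterion for sharp maps** [R]. This reduces the problem to studying the simplicial sets $\Delta^n\times_{NC}N(1_C\downarrow v)$.
3. **A deformation retraction of these simplicial sets.** It is built as a fibre product of three compatible strong deformation retractions [A, 1.5 and 3.9]. One of the compatibilities is a chain-level computation comparing the contractions of the oriental $O_n$ and of $\Delta^n$ [A, A.12].

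Heine [He, Theorem 4.4.5] recently gave an analogue for weak $(\infty,\infty)$-categories, using their theory of cartesian fibrations. To deduce the strict theorem from it, one would also have to compare the strict and weak comma constructions and classifying spaces.

### What is new

The theorem is Ara's. The contribution of this paper is a proof that uses none of the three ingredients above. It rests on two observations.

* Every transformation we need between ∞-functors into a comma ∞-category comes from a *strictly commutative* square of transformations, through the map $I\otimes I\to I\times I$ (Lemma 2). This replaces ingredient 1.
* Let $S(X)$ be the category of orientals over $X$, with *all* ∞-functors over $X$ as morphisms. For any $E\to A$, the comma categories of $S(E)\to S(A)$ are exactly the categories $S(O_n\times_AE)$. The classical Theorem B therefore applies directly (Lemma 5). This replaces ingredient 2 and makes ingredient 3 unnecessary.

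I keep Ara's idea of comparing the fibres over an oriental by contracting it. The two chain maps in Lemma 1 come from [A, Appendix A] and [AM2, Appendix A], and are verified again here. Lemma 4 is an instance of Grothendieck's method of comparing nerves by aspherical functors; see [AM3, §4]. Apart from the definitions, the proof relies only on the classical facts in §2.3.

## 2. Definitions and classical facts

### 2.1. Orientals and the Gray tensor product

An *augmented directed complex* is a nonnegatively graded augmented chain complex of abelian groups, with a submonoid of *positive* chains in each degree. Morphisms are chain maps preserving the augmentation and the positive chains. Steiner [Ste] defines a functor $\nu$ from these complexes to ∞-categories.

Let $K_n$ be the normalized chain complex of $\Delta^n$. Its basis consists of the strictly increasing tuples $(i_0,\dots,i_k)$ in $[n]$. A tuple with a repetition denotes $0$, and the positive chains are the sums of basis elements. Street's *orientals* [Str] form the cosimplicial ∞-category $O_n=\nu K_n$, and

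$$(NX)_n=\operatorname{Hom}(O_n,X).$$

Here $O_0=*$ is terminal, and $I:=O_1$ is the ordinary category $0\to1$.

The *Gray tensor product* $\otimes$ is the biclosed monoidal structure on ∞-categories for which $\nu$ is monoidal on strong Steiner complexes, a class that contains the $K_n$ [AM1, Theorem A.15]. Its unit is $*$. In particular,

$$I\otimes O_n=\nu(K_1\otimes K_n),$$

naturally in $[n]$. The positive chains of $K_1\otimes K_n$ are the sums of tensors of basis elements. The two ends $O_n\to I\otimes O_n$ are induced by $z\mapsto(0)\otimes z$ and $z\mapsto(1)\otimes z$.

### 2.2. Transformations and the comma construction

Let $f,g:T\to C$ be ∞-functors. A *transformation* $\alpha:f\Rightarrow g$, always meaning an oplax transformation, is an ∞-functor $I\otimes T\to C$ with ends $f$ and $g$.

Let $\operatorname{Hom}_{\rm oplax}(T,-)$ be the right adjoint of $-\otimes T$. The 0-cells and 1-cells of $\operatorname{Hom}_{\rm oplax}(T,C)$ are the ∞-functors $T\to C$ and their transformations. These therefore form an ordinary category $[T,C]$, whose composition we write $\beta\cdot\alpha$. This category is functorial in $C$ and $T$, through the whiskerings

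$$w\alpha=w\circ\alpha,\qquad \alpha w=\alpha\circ(I\otimes w).$$

An object or 1-cell of $C$ is an object or arrow of $[*,C]$. We use the same symbol for its image in $[T,C]$, which is a constant ∞-functor or a constant transformation.

Let $\operatorname{Hom}_{\rm lax}(I,-)$ be the right adjoint of $I\otimes-$. The *comma ∞-category* is

$$u\downarrow v=A\times_C\operatorname{Hom}_{\rm lax}(I,C)\times_CB .$$

Thus an ∞-functor $T\to u\downarrow v$ is a triple

$$(a,\lambda,b),\qquad a:T\to A,\quad b:T\to B,\quad \lambda:ua\Rightarrow vb,$$

and $(a,\lambda,b)\circ w=(aw,\lambda w,bw)$. We write $(p,\kappa,q)$ for the identity of $u\downarrow v$. It is immediate from the definition that, for $x:T\to A$,

$$T\times_A(u\downarrow v)=ux\downarrow v. \tag{1}$$

When $A=*$ we omit $a$ from the triple. For a 1-cell $f:c\to c'$, the ∞-functor $f^*:c'\downarrow v\to c\downarrow v$ is defined by $(\lambda,b)\mapsto(\lambda\cdot f,b)$.

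### 2.3. Classical facts

For ordinary categories, homotopical terms refer to the usual nerve. If $F:\mathcal D\to\mathcal E$ is a functor between small categories and $y\in\mathcal E$, let $F/y$ be the category of pairs $(d,\,Fd\to y)$.

**Theorem A** [Q, §1]. If every $F/y$ is weakly contractible, then $F$ is a weak equivalence.

**Theorem B** [Q, §1]. Suppose that every arrow $y\to y'$ induces a weak equivalence $F/y\to F/y'$. Then, for every $y$, the following square is homotopy cartesian:

$$
\begin{array}{ccc}
F/y&\longrightarrow&\mathcal D\\
\big\downarrow&&\big\downarrow\\
\mathcal E/y&\longrightarrow&\mathcal E .
\end{array}
$$

**The category of simplices** [Hi, Theorem 18.9.3]. For a simplicial set $Y$, there is a natural weak equivalence from the nerve of its category of simplices $\Delta/Y$ to $Y$.

We also use the pasting law for homotopy cartesian squares of spaces, and the fact that a square is homotopy cartesian if and only if it induces weak equivalences on all homotopy fibres.

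## 3. The comma construction over an oriental

**Lemma 1.**

(a) *There is a transformation $0\Rightarrow 1_{O_n}$ from the constant ∞-functor at the object $0$ to the identity.*

(b) *A transformation $\alpha:f\Rightarrow g$ between ∞-functors $T\to C$ induces a simplicial homotopy $N\alpha$ from $Nf$ to $Ng$. It satisfies $N(\alpha w)=N\alpha\circ(\Delta^1\times Nw)$ for every $w:T'\to T$.*

*In particular, $NO_n$ is contractible.*

*Proof.* (a) Let $\varepsilon$ be the augmentation of $K_n$, extended by zero in positive degrees. The cone operator $h(i_0,\dots,i_k)=(0,i_0,\dots,i_k)$ satisfies the usual identity $dhz+hdz=z-\varepsilon(z)(0)$. This says that

$$(0)\otimes z\mapsto\varepsilon(z)(0),\qquad (1)\otimes z\mapsto z,\qquad (0,1)\otimes z\mapsto hz$$

is a chain map $K_1\otimes K_n\to K_n$. It preserves the augmentation and the positive chains. Apply $\nu$.

(b) For $\varphi:[n]\to[1]$ in $\Delta$, let $D_\varphi:K_n\to K_1\otimes K_n$ be the Alexander–Whitney diagonal followed by $\varphi_*\otimes1$:

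$$D_\varphi(i_0,\dots,i_k)=\sum_{l=0}^k(\varphi i_0,\dots,\varphi i_l)\otimes(i_l,\dots,i_k).$$

This chain map preserves the augmentation and the positive chains. For an $n$-simplex $(\varphi,x)$ of $\Delta^1\times NT$, put

$$N\alpha(\varphi,x)=\alpha\circ(I\otimes x)\circ\nu D_\varphi:\ O_n\to C .$$

Naturality of the diagonal gives $D_\varphi\theta_*=(1\otimes\theta_*)D_{\varphi\theta}$ for $\theta:[m]\to[n]$, so $N\alpha$ is simplicial. If $\varphi$ is constant with value $j$, then $D_\varphi z=(j)\otimes z$. Hence the ends of $N\alpha$ are $Nf$ and $Ng$. The formula for $N(\alpha w)$ is immediate from the definition. ∎

**Lemma 2.** *Let $e=(a,\lambda,b)$ and $e'=(a',\lambda',b')$ be ∞-functors $T\to u\downarrow v$. Suppose that $\alpha:a\Rightarrow a'$ and $\beta:b\Rightarrow b'$ satisfy*

$$\lambda'\cdot u\alpha=v\beta\cdot\lambda .$$

*Then there is a transformation $e\Rightarrow e'$. In particular, $Ne$ and $Ne'$ are homotopic.*

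*Proof.* The equation is a commutative square in $[T,C]$. It therefore defines an ∞-functor $\sigma:I\times I\to\operatorname{Hom}_{\rm oplax}(T,C)$ with

$$\sigma(0,-)=u\alpha,\qquad\sigma(1,-)=v\beta,\qquad\sigma(-,0)=\lambda,\qquad\sigma(-,1)=\lambda'.$$

Since the unit of $\otimes$ is terminal, $I\otimes I$ has two projections to $I$. They give a map $I\otimes I\to I\times I$ that is the identity on each of the four sides. Compose it with $\sigma$ and transpose, to obtain

$$\Lambda:I\otimes(I\otimes T)\to C .$$

The first two equations for $\sigma$ say that $\Lambda$ is a transformation from $u\alpha$ to $v\beta$, both viewed as ∞-functors $I\otimes T\to C$. Thus $(\alpha,\Lambda,\beta)$ is an ∞-functor $I\otimes T\to u\downarrow v$. The last two equations say that its ends are $e$ and $e'$. The homotopy comes from Lemma 1(b). ∎

**Lemma 3.** *Let $v:B\to C$ be colocally homotopically constant. For every $x:O_n\to C$ and every object $s$ of $O_n$, the inclusion $i_s:x(s)\downarrow v\to x\downarrow v$ of the fibre over $s$ is a weak equivalence.*

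*Proof.* Choose $\alpha:0\Rightarrow1_{O_n}$ by Lemma 1(a). Its component at $s$ is a 1-cell $\alpha s:0\to s$. Let $(p,\kappa,q)$ be the identity of $x\downarrow v$, and define

$$r=(\kappa\cdot x\alpha p,\ q):\ x\downarrow v\longrightarrow x(0)\downarrow v .$$

The inclusion $i_s$ sends $(\lambda,b)$ to $(s,\lambda,b)$. Hence $ri_s=(x\alpha s)^*$, which is a weak equivalence for every $s$ by hypothesis.

On the other hand, $i_0r=(0,\ \kappa\cdot x\alpha p,\ q)$. Lemma 2, applied to $\alpha p:0\Rightarrow p$ and $1_q$, shows that $N(i_0r)$ is homotopic to the identity.

Thus $ri_0$ and $i_0r$ are both weak equivalences. So $Nr$ has a right inverse and a left inverse in the homotopy category, and $r$ is a weak equivalence. Since $ri_s$ is a weak equivalence, so is $i_s$. ∎

## 4. Reduction to ordinary categories

For an ∞-category $X$, let $S(X)$ be the following small category. Its objects are the ∞-functors $x:O_n\to X$, for $n\ge0$. A morphism from $y:O_m\to X$ to $x$ is **any** ∞-functor $\theta:O_m\to O_n$ with $x\theta=y$. Postcomposition makes $S$ a functor.

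**Lemma 4.** *The nerve of $S(X)$ is connected to $NX$ by a natural zigzag of weak equivalences. Hence $S$ preserves and reflects weak equivalences and homotopy cartesian squares.*

*Proof.* There is a natural functor $J:\Delta/NX\to S(X)$ that is the identity on objects. For $x:O_n\to X$, an object of $J/x$ is just an ∞-functor $O_m\to O_n$, and the morphisms are those induced from $\Delta$. So $J/x=\Delta/NO_n$, which is weakly contractible by Lemma 1. By Theorem A, $J$ is a weak equivalence. Finally, the nerve of $\Delta/NX$ maps to $NX$ by a natural weak equivalence. ∎

Given $p:E\to A$ and $x:O_n\to A$, write $E_x=O_n\times_AE$. For $n=0$ this is the fibre of $p$ over an object of $A$.

**Lemma 5.** *Suppose that $E_{x(s)}\to E_x$ is a weak equivalence for every $x:O_n\to A$ and every object $s$ of $O_n$. Then, for every object $a$ of $A$, the following square is homotopy cartesian:*

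$$
\begin{array}{ccc}
E_a&\longrightarrow&E\\
\big\downarrow&&\big\downarrow{\scriptstyle p}\\
{*}&\xrightarrow{\ a\ }&A .
\end{array}
\tag{2}
$$

*Proof.* Let $F=S(p):S(E)\to S(A)$. For $x:O_n\to A$, an object of $F/x$ is a pair of ∞-functors $e:O_m\to E$ and $\theta:O_m\to O_n$ with $pe=x\theta$. This is the same as an ∞-functor $O_m\to E_x$. A morphism of $F/x$ is an ∞-functor between orientals that commutes with both components, that is, an ∞-functor over $E_x$. Therefore

$$F/x=S(E_x),$$

naturally in $x$.

Let $\theta:y\to x$ be a morphism of $S(A)$, and consider

$$E_{y(0)}\longrightarrow E_y\longrightarrow E_x .$$

The first map is the inclusion of the fibre over $0$, and the composite is the inclusion of the fibre over $\theta(0)$. Both are weak equivalences, so $E_y\to E_x$ is one. By Lemma 4, so is $F/y\to F/x$.

The classical Theorem B now applies to $F$. At the object $a:O_0\to A$ we have $F/a=S(E_a)$ and $S(A)/a=S(*)$, so the homotopy cartesian square it provides is the image of (2) under $S$. By Lemma 4, (2) is homotopy cartesian. ∎

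It matters here that $\theta$ is arbitrary. With only the morphisms of $\Delta$, the comma category would be the category of simplices of $\Delta^n\times_{NA}NE$. This differs in general from $NE_x$, because $\Delta^n\ne NO_n$ for $n\ge2$. Ingredient 3 of the original proof serves to bridge this difference.

## 5. Proof of the theorem

**Square (I).** By (1) and Lemma 3, the projection $p:u\downarrow v\to A$ satisfies the hypothesis of Lemma 5. So does $p:1_C\downarrow v\to C$. Hence, for every object $a$ of $A$, the common fibre $u(a)\downarrow v$ maps by weak equivalences to the homotopy fibre of the first projection at $a$ and to that of the second at $u(a)$. These two maps are compatible with (I). Every component of $|A|$ contains an object of $A$, so (I) induces weak equivalences on all homotopy fibres. It is therefore homotopy cartesian.

The remaining assertions follow formally.

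**The map $\gamma_{u,v}$.** Define $\gamma_{u,v}$ by the maps $|p|$ and $|q|$ together with the homotopy $|N\kappa|$ from $|up|$ to $|vq|$. By Lemma 1(b), the realizations of (I) and (II) factor as the commutative diagrams

$$
\begin{array}{ccccc}
|u\downarrow v|&\xrightarrow{\gamma_{u,v}}&H(u,v)&\longrightarrow&|A|\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
|1_C\downarrow v|&\xrightarrow{\gamma_{1,v}}&H(1_C,v)&\longrightarrow&|C|
\end{array}
\tag{3}
$$

and

$$
\begin{array}{ccccc}
|u\downarrow v|&\xrightarrow{\gamma_{u,v}}&H(u,v)&\longrightarrow&|B|\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
|u\downarrow 1_C|&\xrightarrow{\gamma_{u,1}}&H(u,1_C)&\longrightarrow&|C| .
\end{array}
\tag{4}
$$

In each diagram the right square is a pullback of a mapping path fibration, so it is homotopy cartesian.

The projection $q:1_C\downarrow v\to B$ has the section $j=(v,1_v,1_B)$. Lemma 2, applied to $\kappa$ and $1_q$, gives a transformation

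$$1=(p,\kappa,q)\Rightarrow(vq,1_{vq},q)=jq .$$

So $q$ is a weak equivalence. Now $|q|$ is $\gamma_{1,v}$ followed by the homotopy equivalence $H(1_C,v)\to|B|$. Hence $\gamma_{1,v}$ is a weak equivalence.

The outer rectangle of (3) is homotopy cartesian by the first step. By the pasting law, so is its left square. Therefore $\gamma_{u,v}$ is a weak equivalence.

**Square (II).** The projection $p:u\downarrow1_C\to A$ has the section $j'=(1_A,1_u,u)$. Lemma 2, applied to $1_p$ and $\kappa$, gives a transformation

$$j'p=(p,1_{up},up)\Rightarrow(p,\kappa,q)=1 .$$

So $p$ is a weak equivalence. Since $H(u,1_C)\to|A|$ is a homotopy equivalence, $\gamma_{u,1}$ is a weak equivalence too. Both left horizontal maps in (4) are now weak equivalences, and the right square is homotopy cartesian. Hence (II) is homotopy cartesian. ∎
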